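\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\V}[1]{\lVert #1\rVert}
\newcommand*\dif{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Every large integer is a sum of two Niven numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The base-$g$ Niven numbers are the positive integers that are multiples of their own base-$g$ digit sum. Thomas proved by the circle method that they form an asymptotic basis of order 3 when $g\geq 3$. We give a short elementary proof, which shows that two summands already suffice and which extends to base 2. We also give short proofs of Thomas's two asymptotic formulae for sums of three integers with prescribed digit sums, with smaller error terms and without major or minor arcs.
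\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set of positive integers is an \emph{asymptotic basis of order $k$} if all but finitely many positive integers are sums of $k$ of its members. Given an arithmetically defined set, one would like to know whether it has this property, and how small $k$ can be.

The classical examples are the powers and the primes, but sets defined by their digits have also received attention. Cilleruelo, Luca and Baxter \cite{CLB} showed that three palindromes suffice in any base $g\geq 5$, and Green \cite{Green} solved Waring's problem for powers of integers written with two given coprime digits.

A positive integer $n$ is a \emph{base-$g$ Niven number}, or \emph{Harshad number}, if $s(n)\mid n$, where $s(n)$ is the sum of the base-$g$ digits of $n$. The counting function of these numbers is asymptotic to a constant multiple of $x/\log x$ \cite{DDK,MPS}. Sanna \cite{Sanna} proved that they form a basis of finite order, assuming the Riemann Hypothesis for certain Dedekind zeta functions. Thomas \cite[Theorem~1.1]{Thomas} proved unconditionally that they form an asymptotic basis of order 3 for $g\geq 3$, and recorded the conjecture that order 2 is possible. We give a simpler proof of Thomas's theorem, which also yields the conjecture.

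\begin{theorem}\label{thm:basis}
Let $g\geq 2$. Every sufficiently large integer is a sum of two base-$g$ Niven numbers, and also a sum of three.
\end{theorem}

The second assertion follows from the first, because $1$ is a Niven number. The proof is a direct construction. We split $M$ into two summands with convenient digit sums, and then exchange powers of $g$ between them, keeping both digit sums fixed, until each summand is divisible by its digit sum.

Thomas deduced the basis property from two asymptotic formulae. The construction has no need of these, but we give short proofs of them too, so that all three main theorems of \cite{Thomas} are recovered. Let $M\in(g^{K-1},g^K]$, and put
\[
\mu_K=\frac{(g-1)K}{2},\qquad \sigma^2=\frac{g^2-1}{12}.
\]
Fix $C>0$, and let $k_1,k_2,k_3$ be positive integers with
\begin{equation}\label{eq:condS}
|k_i-\mu_K|\leq C\quad\text{and}\quad k_1+k_2+k_3\equiv M \pmod{g-1}.
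\end{equation}
Define
\[
S_i=\{0\leq n<g^K: s(n)=k_i\},\qquad \cN_i=\{n\in S_i: k_i\mid n\}.
\]
For sets $X_1,X_2,X_3$, we write $r_{X_1+X_2+X_3}(M)$ for the number of triples in $X_1\times X_2\times X_3$ with sum $M$.

\begin{theorem}\label{thm:S}
Let $g\geq2$, let $K$ be large in terms of $g$ and $C$, and let $M\in(g^{K-1},g^K]$. If \eqref{eq:condS} holds, then
\[
r_{S_1+S_2+S_3}(M)=\frac{(g-1)M^2}{2(2\pi\sigma^2K)^{3/2}}\big(1+O_{g,C}(K^{-1/2})\big).
\]
\end{theorem}

To pass to Niven numbers we also assume that
\begin{equation}\label{eq:condN}
\gcd(k_1,k_2,k_3)=1\quad\text{and}\quad \gcd(k_1k_2k_3,g)=1.
\end{equation}

\begin{theorem}\label{thm:N}
In the setting of Theorem~\ref{thm:S}, suppose that \eqref{eq:condS} and \eqref{eq:condN} hold, and put $D=\prod_{i=1}^3\gcd(g-1,k_i)$. Then, for some $c=c(g)>0$,
\[
r_{\cN_1+\cN_2+\cN_3}(M)=\frac{D}{k_1k_2k_3}\,r_{S_1+S_2+S_3}(M)+O_{g,C}\big(M^2e^{-cK/\log K}\big).
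\]
Consequently
\[
r_{\cN_1+\cN_2+\cN_3}(M)=\frac{4D}{(g-1)^2}\cdot\frac{M^2}{(2\pi\sigma^2)^{3/2}K^{9/2}}+O_{g,C}(M^2K^{-5}).
\]
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{Thomas}. There $g\geq3$, the constant $C$ is a particular function of $g$, and the $k_i$ are pairwise coprime in the second result. The three error terms there are, respectively, $(\log K)^4K^{-1/4}$, $M^2K^{-29/6}$ and $M^2(\log K)^4K^{-19/4}$. Thomas also indicates, without details, how to treat base 2.

Most of the work in \cite{Thomas} goes into a minor arc estimate. It requires a local limit theorem twisted by roots of unity, and a case analysis of the centred base-$g$ expansion of the frequency. In our proof of Theorem~\ref{thm:S}, one telescoping sum (Lemma~\ref{lem:decouple}) replaces both that estimate and the major arc analysis.

The proofs below are self-contained, but several of the ideas have earlier sources. The closest precedent for the construction is in Sanna's paper \cite[\S2]{Sanna}. He removes a fixed number of distinct powers of $g$ from an integer, choosing them by the Dias da Silva--Hamidoune theorem so that what remains is a Niven number. Lemma~\ref{lem:cover} is a weak form of the equidistribution of integers with missing digits in residue classes, for which see Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} and Konyagin \cite{Konyagin}; we use the standard argument. The dependence on $\theta$ in Lemma~\ref{lem:decay} is due to Fouvry and Mauduit \cite{FM}, and the telescoping is in the style of Lindeberg's replacement method. The deduction of Theorem~\ref{thm:N} from Theorem~\ref{thm:S} is a shortened form of Thomas's argument \cite[\S6]{Thomas}.

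Biswas, Hwang, Maji, Shkredov and Ye \cite{BHMSY} recently proved a base-2 analogue of Theorem~\ref{thm:S} in the group $\Z/(2^K-1)\Z$, allowing dilates, with relative error $O(K^{-1/4})$. They too compare a generating function for several digit sums with its independent model. Their comparison uses the spectrum of a carry matrix, and ours uses Parseval's identity.

\subsection{Notation}
We write $b=g-1$ and $e(x)=\exp(2\pi ix)$. The distance from $x$ to $\Z$ is $\V{x}$, and $\V{f}_p$ is the $L^p$ norm of a function on $[0,1]$. Greatest common divisors are written $(m,n)$. Sums and products over $j<J$ start at $j=0$. Implied constants may depend on $g$ and $C$. The letter $c$ denotes a positive constant depending only on the base, which may change from line to line. We often use the congruence
\begin{equation}\label{eq:cong}
s(n)\equiv n\pmod b.
\end{equation}

\section{An overview of the proofs}

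Here we deduce Theorems~\ref{thm:basis} and~\ref{thm:S} from auxiliary statements that are proved afterwards. For $g\geq 3$, the whole proof of Theorem~\ref{thm:basis} consists of Sections~\ref{sec:exchange} and~\ref{sec:residues}. Base 2 needs a small change, given in Appendix~\ref{app:two}. The other sections concern the asymptotic formulae.

\subsection{Exchanging digits between two summands}\label{sec:exchange}
We need two facts about residue classes.

\begin{lemma}\label{lem:cover}
Let $G\geq2$ be an integer, let $J$ be large in terms of $G$, and let $1\leq q\leq J^3$ be coprime to $G$. Then the numbers $\sum_{j<J}\varepsilon_jG^j$ with $\varepsilon_j\in\{0,1\}$ meet every residue class modulo $q$.
\end{lemma}

\begin{lemma}\label{lem:coprime}
Let $\eta>0$, let $(r,m)=1$, and let $T$ be an integer that is large in terms of $\eta$ and $m$. Then every interval of length $\eta T$ contains an integer $k\equiv r\pmod m$ with $(k,T)=1$.
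\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:basis} for $g\geq3$]
Let $M$ be large, and let $L$ be maximal with $g+g^2+\dots+g^L\leq M$. The difference between the two sides is less than $g^{L+1}$, so
\[
M=d_0+\sum_{j=1}^L(d_j+1)g^j,\qquad 0\leq d_j\leq g-1.
\]
As $g\geq 3$, for $j\geq1$ we may write $d_j=a_{1,j}+a_{2,j}$ with $0\leq a_{i,j}\leq g-2$. Put $A_1=d_0+\sum_{j=1}^La_{1,j}g^j$ and $A_2=\sum_{j=1}^La_{2,j}g^j$. For a partition $\{1,\dots,L\}=E_1\sqcup E_2$, let
\[
n_i=A_i+\sum_{j\in E_i}g^j\qquad(i=1,2).
\]
No carries occur in these two sums, and so
\begin{equation}\label{eq:split}
n_1+n_2=M,\qquad s(n_i)=s(A_i)+|E_i|,\qquad g\mid n_2.
\end{equation}
The total $T=s(n_1)+s(n_2)$ does not depend on the partition, and $L\leq T\leq 2gL$.

We first choose the digit sums. Let $J=\lfloor L/3\rfloor$. Take $r$ with $r\equiv\pm1\pmod{p^2}$ for each prime $p\mid g$, the sign being chosen so that $p^2\nmid T-r$. By Lemma~\ref{lem:coprime}, there is $k_1\equiv r\pmod{g^2}$, coprime to $T$, with $J\leq k_1-s(A_1)\leq L-J$. With $k_2=T-k_1$ we have
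\begin{equation}\label{eq:goodk}
(k_1,k_2)=(k_1,g)=1,\qquad p^2\nmid k_2\ \text{ for every prime } p\mid g.
\end{equation}
The range of $k_1$ allows us to fix a partition with
\[
|E_1|=k_1-s(A_1),\qquad 1,3,\dots,2J-1\in E_1,\qquad 2,4,\dots,2J\in E_2.
\]
Then $s(n_i)=k_i\geq J$ for $i=1,2$.

For $0\leq j<J$, exchanging $2j+1$ with $2j+2$ in the partition transfers $g^{2j+2}-g^{2j+1}=bg\cdot g^{2j}$ from $n_2$ to $n_1$. By \eqref{eq:split}, no combination of these exchanges alters the digit sums. Thus for every $x=\sum_{j<J}\varepsilon_jg^{2j}$ with $\varepsilon_j\in\{0,1\}$, the positive integers $n_1+bgx$ and $n_2-bgx$ have sum $M$ and digit sums $k_1$ and $k_2$. It remains to find such an $x$ with
\begin{equation}\label{eq:target}
n_1+bgx\equiv0\pmod{k_1},\qquad n_2-bgx\equiv0\pmod{k_2}.
\end{equation}

We have $(k_i,b)\mid n_i$ by \eqref{eq:cong}, and $(k_i,g)\mid n_i$ because $(k_1,g)=1$ and $g\mid n_2$. Hence $(k_i,bg)\mid n_i$, and the $i$th congruence in \eqref{eq:target} holds for all $x$ in a certain class modulo $q_i=k_i/(k_i,bg)$. By \eqref{eq:goodk}, $q_1$ and $q_2$ are coprime to each other and to $g$. So \eqref{eq:target} holds throughout some class modulo $q_1q_2\leq T^2\leq J^3$, and Lemma~\ref{lem:cover} with $G=g^2$ supplies the required $x$.

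Thus every large $M$ is a sum of two Niven numbers. Applying this to $M-1$ gives a representation of $M$ with three.
\end{proof}

\subsection{Counting triples with prescribed digit sums}
Assume \eqref{eq:condS}. Put $N=g^K$, so that $N\asymp M$, and let $I=[-\frac1{2b},\frac1{2b}]$. Define
\[
\Omega=\{(n_1,n_2,n_3): 0\leq n_i<N,\ n_i\equiv k_i\ (\mathrm{mod}\ b),\ n_1+n_2+n_3=M\}
\]
and, for $\bt=(t_1,t_2,t_3)$,
\[
\Phi(\bt)=\sum_{(n_1,n_2,n_3)\in\Omega}e\big(t_1s(n_1)+t_2s(n_2)+t_3s(n_3)\big).
\]
By \eqref{eq:cong}, every triple that we wish to count lies in $\Omega$, and $s(n_i)-k_i$ is a multiple of $b$ throughout $\Omega$. Orthogonality therefore gives
\begin{equation}\label{eq:inversion}
r_{S_1+S_2+S_3}(M)=b^3\int_{I^3}\Phi(\bt)\,e(-k_1t_1-k_2t_2-k_3t_3)\dif\bt.
\end{equation}
Let $u(t)=\frac1g\sum_{d<g}e(dt)$ be the characteristic function of one random digit. The next proposition says that the three digit sums behave on $\Omega$ like independent sums of $K$ random digits.

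\begin{prop}\label{prop:indep}
For $\bt\in I^3$ and $\tau=\max_i|t_i|$,
\[
\Phi(\bt)=|\Omega|\prod_{i=1}^3u(t_i)^K+O\big(N^2\tau e^{-cK\tau^2}\big).
\]
\end{prop}

The main term is evaluated by the usual Gaussian calculation.

\begin{lemma}\label{lem:gauss}
If $|k-\mu_K|\leq C$, then $\int_Iu(t)^Ke(-kt)\dif t=(2\pi\sigma^2K)^{-1/2}+O(K^{-1})$.
\end{lemma}

Both statements are proved in Section~\ref{sec:decouple}.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $a_i$ be the least non-negative residue of $k_i$ modulo $b$. Writing $n_i=a_i+bm_i$ turns $n_1+n_2+n_3=M$ into $m_1+m_2+m_3=(M-a_1-a_2-a_3)/b$, whose right side is an integer by \eqref{eq:condS}. As $M\leq N$, the conditions $n_i<N$ exclude at most three non-negative solutions. Hence $|\Omega|=M^2/(2b^2)+O(M)$.

Now insert Proposition~\ref{prop:indep} into \eqref{eq:inversion}. The error term contributes
\[
\ll N^2\int_0^\infty\tau^3e^{-cK\tau^2}\dif\tau\ll M^2K^{-2}.
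\]
By Lemma~\ref{lem:gauss}, the main term contributes
\[
b^3|\Omega|\big((2\pi\sigma^2K)^{-3/2}+O(K^{-2})\big)=\frac{bM^2}{2(2\pi\sigma^2K)^{3/2}}+O(M^2K^{-2}).\qedhere
\]
\end{proof}

\section{Residue classes}\label{sec:residues}

In this section we prove Lemmas~\ref{lem:cover} and~\ref{lem:coprime}. The first rests on the following familiar observation, a version of which is also used in \cite[\S6.1]{Thomas}.

\begin{lemma}\label{lem:orbit}
Let $G,q\geq2$ be coprime integers, and let $a$ be an integer with $q\nmid a$. Then for all $J\geq1$,
\[
\sum_{j<J}\V{G^ja/q}^2\geq\frac1{4G^2}\left\lfloor\frac{J}{\lceil\log_2q\rceil}\right\rfloor.
\]
\end{lemma}

\begin{proof}
We have $\V{G^ja/q}\geq1/q$ for every $j$, and $\V{Gy}=G\V{y}$ whenever $\V{y}\leq1/(2G)$. Let $\ell=\lceil\log_2q\rceil$. If $\V{G^ja/q}\leq 1/(2G)$ for $\ell$ consecutive values of $j$, then at the next value $\V{G^ja/q}\geq G^\ell/q\geq1$, which is impossible. So each block of $\ell$ consecutive terms contributes at least $1/(4G^2)$.
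\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The proportion of $\varepsilon\in\{0,1\}^J$ for which $\sum_{j<J}\varepsilon_jG^j\equiv r\pmod q$ is
\[
\frac1q\sum_{a=0}^{q-1}e(-ar/q)\prod_{j<J}\frac{1+e(G^ja/q)}{2}.
\]
The summand with $a=0$ equals $1$. Since $|\cos\pi y|\leq1-2\V{y}^2\leq e^{-\V{y}^2}$, Lemma~\ref{lem:orbit} shows that each of the other $q-1$ summands has modulus at most $e^{-cJ/\log J}<1/q$. The proportion is therefore positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coprime}]
Let $P$ be the product of the primes that divide $T$ but not $m$. As $(r,m)=1$, it suffices to find $k\equiv r\pmod m$ coprime to $P$. Since $P$ has at most $2\sqrt T$ divisors, inclusion--exclusion shows that the number of such $k$ in the interval is
\[
\frac{\eta T}{m}\cdot\frac{\varphi(P)}{P}+O(\sqrt T).
\]
This is positive for large $T$, because $\varphi(P)/P\gg1/\log T$.
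\end{proof}

Theorem~\ref{thm:basis} is now proved for $g\geq3$.

\section{Decoupling the digit sum}\label{sec:decouple}

In this section we prove Proposition~\ref{prop:indep} and Lemma~\ref{lem:gauss}. For $m\geq0$, let
\[
F_m(t,\theta)=\frac1{g^m}\sum_{n<g^m}e\big(ts(n)+\theta n\big)=\prod_{j<m}u(t+g^j\theta).
\]
Grouping the first two terms of $u$ gives
\begin{equation}\label{eq:u}
|u(x)|\leq\frac{g-2+2|\cos\pi x|}{g}\leq e^{-4\V{x}^2/g}.
\end{equation}

\begin{lemma}\label{lem:decay}
For all $m\geq0$ and $t,\theta\in\R$,
\[
F_m(t,\theta)\ll\exp\Big(-cm\V{bt}^2-c\sum_{j<m}\V{g^jb\theta}^2\Big).
\]
\end{lemma}

\begin{proof}
Put $x_j=t+g^j\theta$. Then $bt=gx_j-x_{j+1}$ and $g^jb\theta=x_{j+1}-x_j$, so
\[
\V{bt}^2+\V{g^jb\theta}^2\ll\V{x_j}^2+\V{x_{j+1}}^2.
\]
Summing over $j<m$ gives $m\V{bt}^2+\sum_{j<m}\V{g^jb\theta}^2\ll1+\sum_{j<m}\V{x_j}^2$. Now apply \eqref{eq:u} to each factor $u(x_j)$.
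\end{proof}

The next lemma separates $t$ from $\theta$, uniformly over the whole circle.

\begin{lemma}\label{lem:decouple}
For $t\in I$ and $\theta\in\R$,
\[
F_K(t,\theta)=u(t)^KF_K(0,\theta)+O\big(|t|e^{-cKt^2}\big).
\]
\end{lemma}

\begin{proof}
For $\theta\in\Z$ there is no error, so assume $\theta\notin\Z$. For any real $x$,
\begin{equation}\label{eq:cov}
u(t+x)-u(t)u(x)=\frac1g\sum_{d<g}\big(e(dt)-u(t)\big)\big(e(dx)-1\big)\ll|t|\,\V{x}.
\end{equation}
Replacing the factors $u(t+g^j\theta)$ by $u(t)u(g^j\theta)$ one at a time, starting from $j=0$, we find that $F_K(t,\theta)-u(t)^KF_K(0,\theta)$ equals
\[
\sum_{j<K}F_j(0,\theta)\cdot\big(u(t+g^j\theta)-u(t)u(g^j\theta)\big)\cdot\big(u(t)^jF_{K-j-1}(t,g^{j+1}\theta)\big).
\]
Let $y_j=g^j\V{\theta}$. The first of the three factors is a normalised geometric series, of modulus at most $\min(1,1/y_j)$. The second is $\ll|t|\min(1,y_j)$ by \eqref{eq:cov}. The third is $\ll e^{-cKt^2}$ by \eqref{eq:u} and Lemma~\ref{lem:decay}, since $\V{bt}\geq\V{t}=|t|$ on $I$. Finally, $\sum_j\min(y_j,1/y_j)\leq4$, because the $y_j$ form a geometric progression of ratio $g\geq2$.
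\end{proof}

It matters that we apply Parseval's identity before integrating over $t$. In the opposite order, Lemma~\ref{lem:decouple} would give an error as large as the main term of Theorem~\ref{thm:S}.

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Let
\[
f_i(t,\theta)=\sum_{\substack{n<N\\ n\equiv k_i\ (\mathrm{mod}\ b)}}e\big(ts(n)+\theta n\big)=\frac Nb\sum_{a<b}e(-ak_i/b)\,F_K(t,\theta+a/b).
\]
Regard $f_i=f_i(t_i,\theta)$ and $f_i^*=u(t_i)^Kf_i(0,\theta)$ as functions of $\theta$. By orthogonality,
\[
\Phi(\bt)-|\Omega|\prod_{i=1}^3u(t_i)^K=\int_0^1(f_1f_2f_3-f_1^*f_2^*f_3^*)\,e(-M\theta)\dif\theta.
\]
Lemma~\ref{lem:decouple}, Parseval's identity and \eqref{eq:u} give
\[
\V{f_i-f_i^*}_\infty\ll N|t_i|e^{-cKt_i^2},\qquad \V{f_i}_2\leq N^{1/2},\qquad \V{f_i^*}_2\leq N^{1/2}e^{-cKt_i^2}.
\]
By symmetry we may suppose that $\tau=|t_1|$. Write
\[
f_1f_2f_3-f_1^*f_2^*f_3^*=(f_1-f_1^*)f_2f_3+f_1^*(f_2-f_2^*)f_3+f_1^*f_2^*(f_3-f_3^*).
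\]
In each term, bound the difference in $L^\infty$ and the other two factors in $L^2$. The factor with index $1$ always supplies $e^{-cK\tau^2}$, so each term has $L^1$ norm $\ll N^2\tau e^{-cK\tau^2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Put $v(t)=e(-bt/2)u(t)$ and $\gamma(t)=e^{-2\pi^2\sigma^2t^2}$. A random digit is symmetric about $b/2$ and has variance $\sigma^2$, so $v(t)=\gamma(t)+O(t^4)$. On $I$, both functions have modulus at most $e^{-ct^2}$, whence $v(t)^K-\gamma(t)^K\ll Kt^4e^{-cKt^2}$. Therefore
\[
u(t)^Ke(-kt)=v(t)^Ke\big((\mu_K-k)t\big)=\gamma(t)^K+O\big((Kt^4+|t|)e^{-cKt^2}\big).
\]
The error integrates to $O(K^{-1})$, and $\int_I\gamma(t)^K\dif t=(2\pi\sigma^2K)^{-1/2}+O(e^{-cK})$.
\end{proof}

\section{Passing to sums of three Niven numbers}\label{sec:niven}

Following \cite[\S6]{Thomas}, we detect the conditions $k_i\mid n_i$ with additive characters, and show that the resulting translates of the Fourier transforms cannot all be large at one point. Put
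\[
h_i(\theta)=\sum_{n\in S_i}e(n\theta),\qquad W(\beta)=\sum_{j<K}\V{g^j\beta}^2.
\]
By Lemma~\ref{lem:decay},
\begin{equation}\label{eq:h}
h_i(\theta)=N\int_0^1F_K(t,\theta)e(-k_it)\dif t\ll Ne^{-cW(b\theta)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
With $\alpha_i$ running over $\{0,1/k_i,\dots,(k_i-1)/k_i\}$, we have
\[
r_{\cN_1+\cN_2+\cN_3}(M)=\frac1{k_1k_2k_3}\sum_{\alpha_1,\alpha_2,\alpha_3}\int_0^1e(-M\theta)\prod_{i=1}^3h_i(\theta+\alpha_i)\dif\theta.
\]
Exactly $D$ triples have $b\alpha_i\in\Z$ for all $i$. For these, \eqref{eq:cong} gives $e(n\alpha_i)=e(k_i\alpha_i)=1$ for $n\in S_i$, so the integral equals $r_{S_1+S_2+S_3}(M)$.

For any other triple, $b\alpha_1,b\alpha_2,b\alpha_3$ are not all equal in $\R/\Z$, since the order of a common value would divide $(k_1,k_2,k_3)=1$. Suppose, say, that $b\alpha_1-b\alpha_2\notin\Z$. Lemma~\ref{lem:orbit} applies with $G=g$ and $q=k_1k_2\ll K^2$, and shows that for every $\theta$,
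\[
\frac{K}{\log K}\ll W(b\alpha_1-b\alpha_2)\leq2W\big(b(\theta+\alpha_1)\big)+2W\big(b(\theta+\alpha_2)\big).
\]
By \eqref{eq:h}, at each $\theta$ one of the three factors is $\ll Ne^{-cK/\log K}$. The product of the other two has modulus at most $\sum_i|h_i(\theta+\alpha_i)|^2$, which has integral $\sum_i|S_i|\leq3N$. The integral attached to this triple is therefore $\ll N^2e^{-cK/\log K}$.

This proves the first formula. The second follows from Theorem~\ref{thm:S}, as $k_1k_2k_3=(bK/2)^3(1+O(K^{-1}))$.
\end{proof}

\subsection{Admissible digit sums}
The hypotheses of Theorem~\ref{thm:N} can be met for every $M$, with $C=g^2$. Take $k_1\in[\mu_K,\mu_K+g)$ with $k_1\equiv1\pmod g$, and let $k_2=k_1+g$, so that $(k_1,k_2)=1$. Then take $k_3\in[\mu_K,\mu_K+bg)$ with $k_3\equiv1\pmod g$ and $k_3\equiv M-k_1-k_2\pmod b$. In particular, every large $M$ has $\gg_g M^2(\log M)^{-9/2}$ representations as a sum of three base-$g$ Niven numbers.

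\appendix
\section{Two summands in base 2}\label{app:two}

In base 2 we cannot always leave room for a movable unit in every position. We can, however, do so in one position out of each pair.

\begin{proof}[Proof of Theorem~\ref{thm:basis} for $g=2$]
As in Section~\ref{sec:exchange}, but with powers of $4$, write
\[
M=d_0+\sum_{j=1}^L(d_j+1)4^j,\qquad 0\leq d_j\leq3.
\]
For $j\geq1$, decompose $d_j+1=a_{1,j}+a_{2,j}+w_j$ according to the rules
\[
1=0+0+1,\qquad 2=0+0+2,\qquad 3=2+0+1,\qquad 4=1+1+2.
\]
In each case $w_j\in\{1,2\}$, and $w_j$ can be added to either $a_{i,j}$ without a binary carry. Put $A_1=d_0+\sum_{j=1}^La_{1,j}4^j$ and $A_2=\sum_{j=1}^La_{2,j}4^j$. For each partition $\{1,\dots,L\}=E_1\sqcup E_2$, the numbers $n_i=A_i+\sum_{j\in E_i}w_j4^j$ then satisfy \eqref{eq:split}, and $L\leq T\leq 3L+2$.

Choose $r$ congruent to $\pm1$ modulo each of $3$, $4$ and $7$, with the signs such that none of these three numbers divides $T-r$. Choose $J$, $k_1$, $k_2$ and the partition as in Section~\ref{sec:exchange}, now with $k_1\equiv r\pmod{84}$. Exchanging $2j+1$ with $2j+2$ transfers $4\delta_j16^j$ from $n_2$ to $n_1$, where
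\[
\delta_j=4w_{2j+2}-w_{2j+1}\in\{2,3,6,7\}.
\]
So it suffices to find $x=\sum_{j<J}\varepsilon_j\delta_j16^j$, with $\varepsilon_j\in\{0,1\}$, such that $k_1\mid n_1+4x$ and $k_2\mid n_2-4x$.

Here $(k_1,k_2)=(k_1,42)=1$, none of $3,4,7$ divides $k_2$, and $n_2$ is even. The two conditions therefore hold throughout a class modulo $q=k_1k_2/(k_2,2)\leq J^3$, and $(q,42)=1$. Each $\delta_j$ divides $42$, so for $q\nmid a$ we have $q\nmid 42a$ and
\[
\V{\delta_j16^ja/q}\geq\tfrac1{42}\V{16^j\cdot42a/q}.
\]
Lemma~\ref{lem:orbit} now gives $\sum_{j<J}\V{\delta_j16^ja/q}^2\gg J/\log J$. The proof of Lemma~\ref{lem:cover}, with $\delta_j16^j$ in place of $G^j$, then shows that the available values of $x$ meet every class modulo $q$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BHMSY}
A.~Biswas, J.~Hwang, H.~K. Maji, I.~D. Shkredov and X.~Ye.
Energy estimation of the Hamming slice and its applications.
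arXiv:2609.08056, 2026.

\bibitem{CLB}
J.~Cilleruelo, F.~Luca and L.~Baxter.
Every positive integer is a sum of three palindromes.
\emph{Math. Comp.}, 87:3023--3055, 2018.

\bibitem{DDK}
J.-M. De~Koninck, N.~Doyon and I.~K\'atai.
On the counting function for the Niven numbers.
\emph{Acta Arith.}, 106:265--275, 2003.

\bibitem{EMS}
P.~Erd\H{o}s, C.~Mauduit and A.~S\'ark\"ozy.
On arithmetic properties of integers with missing digits. I. Distribution in residue classes.
\emph{J. Number Theory}, 70:99--120, 1998.

\bibitem{FM}
\'E.~Fouvry and C.~Mauduit.
Sur les entiers dont la somme des chiffres est moyenne.
\emph{J. Number Theory}, 114:135--152, 2005.

\bibitem{Green}
B.~Green.
Waring's problem with restricted digits.
\emph{Compos. Math.}, 161, 2025.

\bibitem{Konyagin}
S.~Konyagin.
Arithmetic properties of integers with missing digits: distribution in residue classes.
\emph{Period. Math. Hungar.}, 42:145--162, 2001.

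\bibitem{MPS}
C.~Mauduit, C.~Pomerance and A.~S\'ark\"ozy.
On the distribution in residue classes of integers with a fixed sum of digits.
\emph{Ramanujan J.}, 9:45--62, 2005.

\bibitem{Sanna}
C.~Sanna.
Additive bases and Niven numbers.
\emph{Bull. Aust. Math. Soc.}, 104:373--380, 2021.

\bibitem{Thomas}
K.~Thomas.
Niven numbers are an asymptotic basis of order 3.
arXiv:2511.02790, 2025.

\end{thebibliography}

\end{document}
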